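\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{mathpazo}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Lw}{\mathcal{L}}
\newcommand{\Ls}{\mathcal{L}^{\circ}}
\newcommand{\Us}{\mathcal{U}^{\circ}}

\begin{document}

\title{\textbf{Rationalizable Implementation of Social Choice Functions: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Xiong's theorem that, with three or more agents, a social choice function is rationalizably implementable if and only if it satisfies strict event monotonicity$^{\ast\ast}$. The proof uses no integer game, no system of penalty lotteries, and no induction over states.
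\end{abstract}

\section{Introduction}

How much machinery does it take to characterize rationalizable implementation? The first results on this problem, due to \cite{bmt} (hereafter, BMT), rely on two restrictions on the social choice function:
\begin{itemize}
\item no worst alternative (NWA): the chosen outcome is never a worst outcome for any agent;
\item responsiveness: different states receive different outcomes.
\end{itemize}
BMT also obtain partial results without responsiveness. \citet[Theorem 3]{x22}, published as \cite{x23}, removes both restrictions: with at least three agents, implementability is equivalent to an axiom called strict event monotonicity$^{\ast\ast}$. \cite{jkl22} give a characterization by a different axiom, iterative monotonicity, which also covers two agents, and \cite{jkl25} is devoted to two agents. We do not treat the two-agent case.

This paper proves Xiong's theorem in full. The hard direction is sufficiency. \cite{x22} proves it once under NWA and once under responsiveness, each time in five steps, and omits the combined argument.\footnote{Numbered references and comparisons of proofs refer to this arXiv version.} Those proofs use a lemma that constructs penalty lotteries, an integer game, and, when NWA fails, a second axiom that supports an induction over states. We treat the general case directly, in three short steps and with none of these tools. Two changes make this possible. First, the part of a message that destroys best replies is separated from the part that decides whether the agents agree. Second, the axiom is applied to the set of \emph{all} states on which rationalizable agreement is possible, so false states need not be removed one at a time.

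Many ingredients are borrowed. The three-rule layout comes from \cite{maskin}. The partition of states, and the aim of leaving no best reply outside agreement, come from BMT. Agreement among active agents and the reduction to finitely many blocking lotteries come from \cite{x22}, and our necessity proof is a condensed form of his arguments. A random dictatorship with small probability is the device of \cite{am}. In a model with transfers, \cite{cksx} trigger such a dictatorship after inconsistent reports, and let the designer select the best challenge on an agent's behalf. Eliminating messages by an endless chain of improvements is discussed in \cite{jackson}. Our contribution is the mechanism that combines these ideas, and its short verification.

Section \ref{sec:model} sets up the model, Section \ref{sec:example} gives an example, and Section \ref{sec:illustration} compares the mechanisms informally. Section \ref{sec:full} states the theorem and proves necessity. Appendix \ref{sec:if} proves sufficiency. The proofs do not depend on Sections \ref{sec:example} and \ref{sec:illustration}.

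\section{Model}\label{sec:model}

There is a set of agents $\I=\{1,\dots,I\}$ with $I\geq 3$, a finite set of states $\Theta$, and a countable set of outcomes $Z$. Let $Y=\triangle(Z)$. Agent $i$ has an expected utility function $u_i:Y\times\Theta\to\mathbb{R}$. A social choice function (SCF) is a map $f:\Theta\to Z$, and as in \cite{x22} we exclude the trivial case in which $f$ is constant.\footnote{All arguments below apply unchanged to $f:\Theta\to Y$.} Write
\begin{align*}
\Lw_i(\theta)&=\{y\in Y: u_i(y,\theta)\leq u_i(f(\theta),\theta)\},\\
\Ls_i(\theta)&=\{y\in Y: u_i(y,\theta)< u_i(f(\theta),\theta)\},\\
\Us_i(x,\theta)&=\{y\in Y: u_i(y,\theta)> u_i(x,\theta)\}.
\end{align*}
Agent $i$ is \emph{active} at $\theta$ if $\Ls_i(\theta)\neq\varnothing$. For nonempty $E\subset\Theta$, let $\I^E$ be the set of agents who are active at every state in $E$.

A mechanism consists of countable message sets $M_i$ and a map $g:\times_{i}M_i\to Y$. For a conjecture $\lambda\in\triangle(M_{-i})$, which may be correlated, $g(m_i,\lambda)$ denotes the induced lottery. A product set $T=\times_i T_i$ of message profiles has the \emph{best-reply property} at $\theta$ if, for every $i$, each $m_i\in T_i$ is a best reply at $\theta$ to some $\lambda\in\triangle(T_{-i})$. Componentwise unions preserve this property, so there is a largest such set. It is the set $S^\theta=\times_i S_i^\theta$ of \emph{rationalizable} profiles. By maximality, $S^\theta$ contains every pure Nash equilibrium at $\theta$, and $S_i^\theta$ contains every best reply at $\theta$ to a conjecture in $\triangle(S_{-i}^\theta)$.

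\begin{define}
An SCF $f$ is rationalizably implementable if some mechanism satisfies $g(S^\theta)=\{f(\theta)\}$ for all $\theta\in\Theta$.
\end{define}

\section{A motivating example}\label{sec:example}

How simple can an implementing mechanism be? Let $\Theta=\{\alpha,\beta\}$, $f(\alpha)=a$ and $f(\beta)=b$, and give all agents the following common utility function.
\[
\begin{array}{|c|c|c|c|c|}\hline
 & a & b & c & d\\\hline
\text{state }\alpha & 1 & 2 & 0 & 3\\\hline
\text{state }\beta & 0 & 2 & 1 & 0\\\hline
\end{array}
\]
Every agent is active at both states. Outcome $c$ is worse than $a$ at $\alpha$ and better at $\beta$, while $d$ is worse than $b$ at $\beta$ and better at $\alpha$. Theorem \ref{thm} below, with the partition into singletons, shows that $f$ is implementable.

However, no finite mechanism implements $f$. In such a mechanism, a profile maximizing the common payoff at $\alpha$ would be a Nash equilibrium. Its payoff would be at least 2, since $b$ is in the range of $g$, so its outcome would differ from $a$. Some infinite component is thus unavoidable. Our mechanism has one per agent, and uses it for a single purpose.

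\section{Illustration of the mechanisms}\label{sec:illustration}

\subsection{Illustration of BMT and Xiong}

In the mechanisms of \cite{x22}, which build on BMT, an agent sends a state, an integer, a blocking plan and an outcome. The integer has three roles: it breaks an agreement, it selects the winner among several deviators, and it lowers the probability of a penalty lottery. To show that an active agent who expects disagreement has no best reply, one sends her integer to infinity. This also changes her payoff where she expected agreement, so payoffs must be compared under every rule. Moreover, the penalty lotteries must be constructed so that she can improve on them, within the permitted set, whatever the true state.

\subsection{Illustration of our mechanism}

Our agents send a state, a binary flag, and a lottery from a set in which no active agent has a favorite. The flag breaks an agreement. A fixed priority order selects among deviators. After \emph{any} disagreement, \emph{every} agent's lottery is used with a small fixed probability.

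Improving one's lottery has no other effect on the outcome. Hence an active agent who has a best reply must be certain of agreement. Everything else involves finitely many strict comparisons, which the small probability does not disturb.

\section{The full characterization}\label{sec:full}

\subsection{The axiom and the theorem}

For a partition $\Pa$ of $\Theta$, let $\Pa(\theta)$ be the cell containing $\theta$. If $f$ is constant on a cell $C$, let $f(C)$ denote its value there.

\begin{define}[strict event monotonicity$^{\ast\ast}$]\label{def:sem}
An SCF $f$ satisfies strict event monotonicity$^{\ast\ast}$ if there is a partition $\Pa$ of $\Theta$, with $f$ constant on each cell, such that the following hold for every $\theta'\in\Theta$.
\begin{enumerate}
\item[(A)] If $E\neq\Pa(\theta')$ is a nonempty union of cells, then there are a cell $C\subset E$ and an agent $i\in\I^E$ such that
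\[
\Ls_i(\theta)\cap\Us_i(f(C),\theta')\neq\varnothing,\quad\forall\theta\in C.
\]
\item[(B)] If $C\neq\Pa(\theta')$ is a cell with $\I^C=\{i\}$, then
\[
\Lw_i(\theta)\cap\Us_i(f(C),\theta')\neq\varnothing,\quad\forall\theta\in\Theta.
\]
\end{enumerate}
\end{define}

This is the axiom of \citet[Section 7]{x22}. Condition (A) is the contrapositive of its first part, in which an event matters only through the cells that it meets. Condition (B) is its second part, dictator monotonicity.

\begin{theo}[Xiong]\label{thm}
Strict event monotonicity$^{\ast\ast}$ is necessary and sufficient for an SCF to be rationalizably implementable.
\end{theo}

Theorems 1 and 2 of \cite{x22} are special cases. Under NWA we have $\I^E=\I$ for all $E$, so (B) is vacuous and (A) need only be checked when $E$ is a single cell. This is his strict Maskin monotonicity$^{\ast\ast}$. Under responsiveness all cells are singletons, and (A) and (B) become his strict event monotonicity and dictator monotonicity.

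\subsection{A basic observation}

Suppose that a mechanism implements $f$. Let $\Pa$ group together the states with the same set $S^\theta$, and write $S^C$ for this set on the cell $C$. Then $f$ is constant on each cell. For each $(i,\theta)$, fix a conjecture $\lambda_i^\theta\in\triangle(S_{-i}^\theta)$ to which some message in $S_i^\theta$ is a best reply at $\theta$. Against it, all messages in $S_i^\theta$ yield $f(\theta)$, and no other message is a best reply. That is,
\begin{equation}\label{eq:menu}
g(m_i,\lambda_i^\theta)=f(\theta)\ \text{ if }m_i\in S_i^\theta,
\qquad
g(m_i,\lambda_i^\theta)\in\Ls_i(\theta)\ \text{ if }m_i\notin S_i^\theta.
\end{equation}

\begin{lemma}\label{lem}
Let $C$ be a cell.
\begin{enumerate}
\item[(i)] If $i\notin\I^C$, then $S_i^C=M_i$. Hence, at any state, every message of $i$ is a best reply to any profile in $S_{-i}^C$.
\item[(ii)] If $S^C\subset S^{\theta'}$, then $C=\Pa(\theta')$.
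\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} (i) Take $\theta\in C$ with $\Ls_i(\theta)=\varnothing$. Then (\ref{eq:menu}) gives $S_i^C=M_i$, so all messages of $i$ yield $f(C)$ against $S_{-i}^C$.

(ii) Take $\theta\in C$. The inclusion gives $f(\theta')=f(\theta)$ and $\lambda_i^\theta\in\triangle(S_{-i}^{\theta'})$ for each $i$. So every $m_i\in S_i^{\theta'}$ yields $f(\theta)$ against $\lambda_i^\theta$, and belongs to $S_i^\theta$ by (\ref{eq:menu}). Thus $S^{\theta'}=S^\theta$. $\blacksquare$

\subsection{The necessity part of Theorem \ref{thm}: proof}

To prove (A), let $E$ be a nonempty union of cells for which the required pair $(C,i)$ does not exist. Put $T_i=\bigcup_{C\subset E}S_i^C$. We check that $T$ has the best-reply property at $\theta'$. An agent outside $\I^E$ is outside $\I^C$ for some cell $C\subset E$, so Lemma \ref{lem}(i) covers her. For $i\in\I^E$ and a cell $C\subset E$, there is $\theta\in C$ with $\Ls_i(\theta)\cap\Us_i(f(C),\theta')=\varnothing$. By (\ref{eq:menu}), every message in $S_i^C$ is then a best reply at $\theta'$ to $\lambda_i^\theta\in\triangle(T_{-i})$. Therefore $S^C\subset T\subset S^{\theta'}$ for all cells $C\subset E$, and Lemma \ref{lem}(ii) gives $E=\Pa(\theta')$.

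To prove (B), suppose that $\I^C=\{i\}$ and $\Lw_i(\theta)\cap\Us_i(f(C),\theta')=\varnothing$ for some $\theta\in\Theta$. We check that $S^C$ has the best-reply property at $\theta'$. Lemma \ref{lem}(i) covers the agents other than $i$, and gives $S_{-i}^C=M_{-i}$. In particular, $\lambda_i^\theta\in\triangle(S_{-i}^C)$. Against this conjecture, the messages in $S_i^C$ yield $f(C)$, and by (\ref{eq:menu}) every message yields a lottery in $\Lw_i(\theta)$. So the messages in $S_i^C$ are best replies at $\theta'$. Therefore $S^C\subset S^{\theta'}$, and Lemma \ref{lem}(ii) gives $C=\Pa(\theta')$. $\blacksquare$

\appendix

\section{The sufficiency part of Theorem \ref{thm}: proof}\label{sec:if}

\subsection{The mechanism}

Let $\Pa$ be as in Definition \ref{def:sem}. Since $f$ is not constant, (A) applies to $E=\Theta$ and shows that $\I^\Theta\neq\varnothing$. Number the agents so that $1\in\I^\Theta$. The agent $i$ in (B) must then be agent 1, so $\Ls_i(\theta)\neq\varnothing$. Mixing the lottery in (B) with a small weight on a point of $\Ls_i(\theta)$ shows that \emph{(B) holds with $\Ls_i(\theta)$ in place of $\Lw_i(\theta)$}. We use (B) in this form.

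Fix a finite set $\Sigma\subset Y$ that contains all values of $f$ and meets every nonempty set of the form $\Ls_i(\theta)$ or $\Ls_i(\theta)\cap\Us_i(f(C),\theta')$. Let $Q$ be the countable set of mixtures that give a positive rational weight to every element of $\Sigma$. Since $\Sigma$ is finite and utilities are bounded on $Q$, there is $\varepsilon\in(0,1)$ that preserves all strict comparisons in $\Sigma$:
\begin{equation}\label{eq:eps}
u_i(x,\theta)\gtrless u_i(x',\theta)\ \Longrightarrow\
u_i\big((1-\varepsilon)x+\varepsilon q,\theta\big)\gtrless u_i(x',\theta)
\end{equation}
for all $i\in\I$, $\theta\in\Theta$, $x,x'\in\Sigma$ and $q\in Q$.

Agent $i$ sends a state, a flag and a lottery,
\[
m_i=(\theta_i,k_i,q_i)\in M_i=\Theta\times\{0,1\}\times Q.
\]
The \emph{proposed cell} is $C=\Pa(\theta_1)$. A \emph{dissenter} is an agent $i\in\I^C$ with $k_i=1$ or $\theta_i\notin C$. Put $\bar q=\frac1I\sum_j q_j\in Q$. The outcome is determined as follows, with ties broken by a fixed order on $\Sigma$.

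\begin{quote}
\textbf{Rule 1 (agreement on $C$):} if there is no dissenter, $g(m)=f(C)$.

\textbf{Rule 2 (unilateral deviation):} if there is a dissenter, and all agents except some agent $i$ send the same state $\theta$ with flag 0, then $g(m)=(1-\varepsilon)x+\varepsilon\bar q$, where $x$ maximizes $u_i(\cdot,\theta_i)$ on $\Sigma\cap\Ls_i(\theta)$.

\textbf{Rule 3 (other profiles):} otherwise, let $i$ be the lowest-numbered dissenter. Then $g(m)=(1-\varepsilon)x+\varepsilon\bar q$, where $x$ maximizes $u_i(\cdot,\theta_i)$ on $\Sigma$.
\end{quote}

Rule 2 is well defined. Since there is a dissenter, $(\theta_i,k_i)\neq(\theta,0)$, so $I\geq3$ makes the pair $(i,\theta)$ unique. Also, either $i=1$, or the proposed cell is $\Pa(\theta)$ and the dissenter must be $i$. In both cases $i$ is active at $\theta$, so $\Sigma\cap\Ls_i(\theta)\neq\varnothing$.

\subsection{Three steps}

Fix the true state $\theta^*$ and write $S=S^{\theta^*}$. Let $E$ be the union of all cells $C$ such that some profile in $S$ is an agreement on $C$.

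\medskip\noindent
\textbf{Step 1: $S$ is nonempty and $\Pa(\theta^*)\subset E$.}

Take a profile in which everyone sends $\theta^*$ with flag 0. It is an agreement on $\Pa(\theta^*)$, so it suffices to show that it is a Nash equilibrium. If a deviation by $i$ creates a dissenter, Rule 2 applies with $x\in\Ls_i(\theta^*)$, and $i$ loses by (\ref{eq:eps}). If it creates an agreement on a cell $C\neq\Pa(\theta^*)$, then no other agent belongs to $\I^C$, so $\I^C=\{i\}$. Then (B) with $\theta=\theta'=\theta^*$ gives $u_i(f(C),\theta^*)<u_i(f(\theta^*),\theta^*)$. Any other deviation leaves the outcome unchanged.

\medskip\noindent
\textbf{Step 2: let $i\in\I^E$, and let $m_i=(\theta_i,k_i,q_i)\in S_i$ be a best reply to $\lambda\in\triangle(S_{-i})$. Then $k_i=0$, $\theta_i\in E$, and $(m_i,m_{-i})$ is an agreement on $\Pa(\theta_i)$ whenever $\lambda(m_{-i})>0$.}

By Step 1, $i$ is active at $\theta^*$, so $u_i(\cdot,\theta^*)$ is not constant on $\Sigma$. Hence she strictly prefers a best element $y$ of $\Sigma$ to $q_i$. Replacing $q_i$ by $\frac12q_i+\frac12y\in Q$ changes neither the applicable rule nor $x$. It leaves her payoff unchanged under Rule 1 and strictly raises it under Rules 2 and 3. So whenever $\lambda(m_{-i})>0$, the profile $(m_i,m_{-i})$ is an agreement on some cell $C$. This profile is in $S$, so $C\subset E$ and $i\in\I^C$. As $i$ does not dissent, $k_i=0$ and $\theta_i\in C$.

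\medskip\noindent
\textbf{Step 3: $E=\Pa(\theta^*)$.}

Suppose not, and take $C\subset E$ and $i\in\I^E$ from (A) with $\theta'=\theta^*$. We have $C\neq\Pa(\theta^*)$, because $\Ls_i(\theta^*)\cap\Us_i(f(\theta^*),\theta^*)$ is empty. Some profile in $S$ is an agreement on $C$, and $i\in\I^C$, so there is $m_i=(\theta_i,0,q_i)\in S_i$ with $\theta_i\in C$. Let $m_i$ be a best reply to $\lambda\in\triangle(S_{-i})$, and fix any $m_{-i}$ with $\lambda(m_{-i})>0$. By Step 2, $(m_i,m_{-i})$ is an agreement on $C$ and yields $f(C)$.

Let $i$ send $(\theta^*,1,q_i)$ instead. She becomes the lowest-numbered dissenter: agent 1 dissents whenever her flag is 1, and if $i\neq1$, the proposed cell is still $C$ and nobody else dissents. There are two cases.
\begin{itemize}
\item Rule 3 applies. Then $x$ maximizes $u_i(\cdot,\theta^*)$ on $\Sigma$, which meets $\Us_i(f(C),\theta^*)$ by (A).
\item Rule 2 applies. Its exceptional agent is $i$, since her flag is 1. So $x$ maximizes $u_i(\cdot,\theta^*)$ on $\Sigma\cap\Ls_i(\theta)$, where $\theta$ is the state sent by all the others. If $\theta\in C$, this set meets $\Us_i(f(C),\theta^*)$ by (A). If $\theta\notin C$, the original agreement on $C$ forces $\I^C=\{i\}$, and the set meets $\Us_i(f(C),\theta^*)$ by (B).
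\end{itemize}
In both cases $i$ strictly prefers $x$ to $f(C)$, and by (\ref{eq:eps}) she strictly prefers the new outcome to $f(C)$. The same deviation works for every $m_{-i}$ in the support of $\lambda$, so $m_i$ is not a best reply. This contradiction proves Step 3.

\medskip
Finally, take any $m\in S$. By Steps 2 and 3, every agent in $\I^{\Pa(\theta^*)}$ sends a state in $\Pa(\theta^*)$ with flag 0. Agent 1 is among them, so $m$ is an agreement on $\Pa(\theta^*)$. Since $S\neq\varnothing$, we obtain $g(S)=\{f(\theta^*)\}$. $\blacksquare$

\end{document}
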